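\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\et}{\text{\'et}}
\DeclareMathOperator{\Spa}{Spa}
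\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title{Smoothness in infinite-level Rapoport-Zink spaces\\ without the Jacobian criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivanov and Weinstein proved that, in each geometric connected component of a basic infinite-level Rapoport-Zink space of EL type, the locus without extra endomorphisms is cohomologically smooth. Their proof, and a later one by Howe, rest on the Jacobian criterion of Fargues and Scholze. We give a short direct proof which does not use that criterion. Over a small polydisc, consecutive layers of the Rapoport-Zink tower are pulled back from the $p$-adic logarithm along a linear map. In the absence of extra endomorphisms this forces the cohomology of the tower to stabilize, for the same reason that an exponential sum without stationary points vanishes.
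\end{abstract}

\section{Main theorem}

Fix a prime $p$. A rational EL datum $\cD$ determines a tower of smooth rigid spaces, which classify deformations of a $p$-divisible group with endomorphisms and level structure \cite{RZ}. Its limit $\cM_{\cD,\infty}$ was constructed in \cite{SW}. Each layer of the tower can contribute new cohomology, so the limit need not be smooth, even in the cohomological sense of \cite{Sch}. Ivanov and Weinstein discovered that smoothness does survive on a geometric connected component, away from the $p$-divisible groups with extra endomorphisms \cite[Theorem 1.0.1]{IW}. The purpose of this article is to give a simpler proof of their theorem.

\begin{thm}\label{MainTheorem}
Let $\cD$ be a rational EL datum, and let $C$ be a complete algebraically closed field over the field of scalars of $\cM_{\cD,\infty}$. For every connected component $\cM^\circ$ of $\cM_{\cD,\infty,C}$, the non-special locus $\cM^{\circ,\ns}$ (Definition \ref{DefSpecial}) is open in $\cM^\circ$ and cohomologically smooth over $C$.
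\end{thm}

In \cite{IW} the datum is basic. That hypothesis was removed by Howe \cite{Howe}, and it plays no role here.

The proof in \cite{IW} uses a dilatation to build a smooth scheme over the Fargues-Fontaine curve, whose sections are the points of $\cM_{\cD,\infty,C}$ with a given determinant. It then computes the tangent bundle of this scheme, decides when its slopes are positive, and applies the Jacobian criterion \cite[Theorem IV.4.2]{FS}. The criterion is itself a substantial theorem, proved by way of formal smoothness, universal local acyclicity and deformation to the normal cone. Howe simplifies the tangent computation using inscribed v-sheaves, but keeps the scheme and the criterion. We use neither. Our inputs are the usual description of $\cM_{\cD,\infty}$ by modifications of vector bundles, the logarithm exact sequence, and the formalism of \cite{Sch}. The only space whose cohomology we need to know is the closed disc.

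The model for the argument is the classical treatment of sums $\sum_y e^{2\pi i h(y)/p^{n+m}}$, as in \cite[\S12.3]{IK}. For $n\geq m$, the substitution $y\mapsto y+p^nz$ makes the phase linear in $z$. If $h'$ is nowhere zero modulo $p^m$, then averaging over $z$ shows that the sum vanishes. In our setting the sum is replaced by the compactly supported cohomology which is new at level $n+m$, and $y$ is the Grothendieck-Messing period. The proof has three steps.
\begin{enumerate}
\item A pro-$p$ tower of smooth rigid spaces has a cohomologically smooth limit if, \'etale locally, new cohomology appears at only finitely many levels (Proposition \ref{Criterion}).
\item For two modifications $s,s'$, the matrix $s^{-1}s'$ has a simple pole with an explicit residue. This matrix linearizes the tower over a small polydisc (Lemma \ref{Linearization}).
\item The resulting linear phases are all nonzero exactly at the non-special points (Lemma \ref{SpecialLemma}). Averaging over the polydisc then kills the new cohomology (Proposition \ref{Vanishing}).
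\end{enumerate}

Several ingredients have antecedents. Lemma \ref{SpecialLemma} is an elementary counterpart of the slope computations in \cite[\S5.5]{IW} and \cite[\S2]{Howe}; the latter also uses self-duality under a trace form. The linear map in that lemma plays the role of the geometric Sen morphism of \cite{Pan,RC}, although we need no Sen theory. The use of the logarithm as a substitute for the Artin-Schreier covering is due to Ramero \cite{Ramero}; see also \cite{ALB}. The comparison of $q^*$ with $Rq^!$ through a Haar measure comes from \cite[\S24]{Sch}.

\section{Review of infinite-level Rapoport-Zink spaces}

\subsection{Conventions}

We work with diamonds over $C$, regarded as v-sheaves on perfectoid spaces over $C$, and unlabeled products are over $C$. Rigid spaces and locally profinite sets are identified with the sheaves they define. Thus the closed unit disc $\bD$ is the sheaf of rings $S\mapsto\OO^+(S)$. A geometric point is a map from some $\Spa(C',C'^+)$ with $C'$ algebraically closed. We use two standard facts about limits.
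\begin{itemize}
\item[(L1)] If $T_0\supset T_1\supset\cdots$ are quasi-compact open subspaces of a spatial diamond, then an open subset containing $\bigcap T_n$ contains some $T_n$. This is compactness of the constructible topology.
\item[(L2)] For an inverse system of spatial diamonds $T_n$, the category of quasi-compact separated \'etale spaces over $\varprojlim T_n$ is the 2-colimit of the corresponding categories over the $T_n$ \cite[Proposition 11.23]{Sch}.
\end{itemize}

\subsection{EL data and modifications}

Let $\cD=(B,V,H,\mu)$ be a rational EL datum, with the conventions of \cite[\S2.2]{IW}. So $B$ is a semisimple $\Q_p$-algebra which acts on a finite-dimensional $\Q_p$-vector space $V$, and up to isogeny on a $p$-divisible group $H$ over an algebraically closed field of characteristic $p$. The conjugacy class $\mu$ consists of cocharacters of $\GL_B(V)$ with weights $0$ and $1$; let $V_0\subset V\otimes C$ be the weight $0$ space of one of them. Replacing $B$ by its image, we assume that $V$ is faithful. Put
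\[ \fg=\End_B V,\qquad F=\text{the center of }B,\qquad \cM=\cM_{\cD,\infty,C}. \]
Then $\fg$ is a semisimple algebra with center $F$.

For an affinoid perfectoid $S=\Spa(R,R^+)$ over $C$, let $X_S$ be the Fargues-Fontaine curve, with its Cartier divisor $i_\infty\colon S\to X_S$. The group $H$ gives a vector bundle $\cE$ with $B$-action on $X_C$, and we use the same letter for its pullback to $X_S$. Let $N$ be the fiber of $\cE$ at $\infty$. Let $\Fl$ be the flag variety of $B\otimes C$-submodules of $N$ with quotient isomorphic to $V_0$.

We take the following description as our starting point, as do \cite{IW} and \cite{Howe}.

\begin{thm}[Scholze-Weinstein]\label{SWTheorem}\leavevmode
\begin{enumerate}
\item $\cM(S)$ is the set of injective $B$-linear maps $s\colon V\otimes\OO_{X_S}\to\cE$ with cokernel $i_{\infty*}W$, where $W$ is a $B\otimes\OO_S$-module locally isomorphic to $V_0\otimes_C\OO_S$.
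\item Write $s_\infty\colon V\otimes R\to N\otimes_C R$ for the fiber of $s$ at $\infty$. The period map $\cM\to\Fl$, $s\mapsto\im s_\infty$, is a pro-\'etale $\fg^\times$-torsor over an open subspace of $\Fl$, for the action $s\mapsto sg$.
\item Let $s$ be a geometric point, let $G_s$ be the corresponding $p$-divisible group over $\OO_{C'}$, and let $A_s$ be its algebra of $B$-linear endomorphisms up to isogeny. Then
\[ A_s=\{\alpha\in\fg : \alpha(\ker s_\infty)\subset\ker s_\infty\}. \]
\end{enumerate}
\end{thm}

For (1) and (2), see \cite[\S6.5]{SW} and \cite[Lectures 23--24]{Berkeley}. Part (3) is the full faithfulness in \cite[Theorem B]{SW}, first proved by Fargues, since $\ker s_\infty$ is the Hodge-Tate filtration of $G_s$. By (2), for a compact open subgroup $K\subset\fg^\times$ the quotient $\cM/K$ is separated and \'etale over $\Fl$. In particular it is a separated smooth rigid space.

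\begin{Def}[{\cite[\S3.5]{IW}}]\label{DefSpecial}
A geometric point $s$ is \emph{special} if $A_s\neq F$. The remaining points form the \emph{non-special locus} $\cM^{\ns}$, which is stable under $\fg^\times$.
\end{Def}

Choose a $\Z_p$-order $\mathfrak{o}\subset\fg$, and put
\[ \fk=p^2\mathfrak{o},\qquad K_n=1+p^n\fk\quad(n\geq0),\qquad K=K_0,\qquad Z=K\cap F. \]
The $K_n$ are open normal subgroups of the pro-$p$ group $K$. For $n\geq m$, the map $1+p^n\kappa\mapsto\kappa$ is a group isomorphism $K_n/K_{n+m}\cong\fk/p^m\fk$. The central subgroup $Z$ is open in $1+p^2\OO_F$, and so it is torsion-free.

\subsection{The determinant}

We may assume that $\cM$ is nonempty. By Theorem \ref{SWTheorem}(2) it then has a $C$-point $s_0$. For $s\in\cM(S)$, the map $\det_F s$ of invertible $F\otimes\OO_{X_S}$-modules is an isomorphism away from $\infty$. After completing along $\infty$, it splits into components indexed by the homomorphisms $\sigma\colon F\to C$ of $\Q_p$-algebras. The $\sigma$-component cuts out the divisor $d_\sigma\cdot\infty$, where $d_\sigma$ is the rank of the $\sigma$-part of $W$. This rank depends only on $V_0$. Hence $\nu(s)=\det_F s/\det_F s_0$ is a global unit of $F\otimes\OO_{X_S}$. Since $S\mapsto H^0(X_S,\OO)$ is the sheaf $\Q_p$, we obtain a morphism $\nu\colon\cM\to F^\times$. Write $\cM^\tau$ for its fiber over $\tau\in F^\times$.

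\begin{lm}\label{Determinant}
The map $\cM^\tau\to\cM/Z$ is an open immersion.
\end{lm}

\begin{proof}
For $\gamma\in Z$ we have $\nu(s\gamma)=\nu(s)\det_F(\gamma)$. On each field factor of $F$, the map $\gamma\mapsto\det_F(\gamma)$ raises to a positive power. As $Z$ is torsion-free, it is carried isomorphically onto an open subgroup $Z'\subset F^\times$. So the action identifies $\cM^\tau\times Z$ with the open subspace $\nu^{-1}(\tau Z')$ of $\cM$.
\end{proof}

\section{Simple poles on the Fargues-Fontaine curve}

\subsection{Review of the logarithm}

Let $\cP$ be the sheaf $S\mapsto H^0(X_S,\OO(\infty))$ of functions with at most a simple pole at $\infty$. Fix a compatible system $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ of primitive roots of unity. There is a standard $\Q_p$-linear identification
\[ \cP(S)=\{(u_0,u_1,\dots) : u_i\in1+R^{\circ\circ},\ u_{i+1}^p=u_i\}, \]
under which $u$ corresponds to the function $\log[u]/\log[\varepsilon]$; see \cite{FF} and \cite[\S II.2]{FS}. The constant function $1$ is $\varepsilon$, and the polar part of $u$ is a fixed nonzero multiple of $\log u_0$. We write $\cP$ additively.

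Put $\varpi=(\zeta_p-1)^p$. We trivialize the fiber of $\OO_{X_C}(\infty)$ at $\infty$ so that the polar part becomes $\res(u)=\varpi^{-1}\log u_0$. Let $\cP^+\subset\cP$ be the $\Z_p$-submodule defined by $|u_0-1|\leq|\varpi|$. This inclusion is a quasi-compact open immersion, and $\cP^+\cap\Q_p=\Z_p$. Since $\log\colon1+\varpi\bD\to\varpi\bD$ is an isomorphism, we have an exact sequence of v-sheaves
\begin{equation}\label{LogSequence}
0\to\Z_p\to\cP^+\xrightarrow{\res}\bD\to0.
\end{equation}

\subsection{Comparing two modifications}

The cokernel of $s\in\cM(S)$ is killed by the ideal of $\infty$, so $s^{-1}$ has at most a simple pole. We can therefore define
\[ \delta\colon\cM\times\cM\to\fg\otimes\cP,\qquad\delta(s,s')=s^{-1}s'-1. \]
For $g\in\fg^\times$ it satisfies
\begin{equation}\label{Cocycle}
\delta(s,s'g)=\delta(s,s')g+(g-1).
\end{equation}

We compute the residue of $\delta$ in a chart. Choose a decomposition $N=N_1\oplus N_0$ of $B\otimes C$-modules with $N_0\cong V_0$. Taking graphs embeds the affine space
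\[ \Omega=\Hom_{B\otimes C}(N_1,N_0) \]
as an open subspace of $\Fl$, and such charts cover $\Fl$. Let $d=\dim\Omega$, let $\cM_\Omega\subset\cM$ be the preimage of $\Omega$, and let $y\colon\cM_\Omega\to\Omega$ be the period map. For $s\in\cM_\Omega(S)$, define $B\otimes R$-linear maps
\[ a(s)\colon V\otimes R\to N_1\otimes_CR,\qquad b(s)\colon N_0\otimes_CR\to V\otimes R \]
by $s_\infty=(1+y(s))\,a(s)$ and $b(s)=\res(s^{-1})|_{N_0}$.

\begin{lm}\label{ResidueLemma}
For $s,s'\in\cM_\Omega(S)$ we have
\begin{equation}\label{Residue}
\res\delta(s,s')=b(s)\,\bigl(y(s')-y(s)\bigr)\,a(s').
\end{equation}
At a geometric point, $\ker a(s)=\ker s_\infty=\im b(s)$.
\end{lm}

\begin{proof}
We have $\res\delta(s,s')=\res(s^{-1})\,s'_\infty$. Taking $s'=s$ shows that $\res(s^{-1})$ kills $\im s_\infty$, which is the graph of $y(s)$. Formula \eqref{Residue} now follows from
\[ s'_\infty=(1+y(s))\,a(s')+(y(s')-y(s))\,a(s'). \]
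At a geometric point, let $\xi$ be a uniformizer at $\infty$. In suitable bases over the completed local ring, $s$ is diagonal with entries $1$ and $\xi$. Hence $\res(s^{-1})$ has image $\ker s_\infty$. So does $b(s)$, because $N_0$ is a complement to the graph of $y(s)$. Finally, $\ker a(s)=\ker s_\infty$ because $1+y(s)$ is injective.
\end{proof}

\subsection{The special locus}

Let $\Sigma$ be the profinite set of surjective $\Z_p$-linear maps $\lambda\colon\fk\to\Z_p$ which vanish on $\fk\cap F$. We keep the name $\lambda$ after extending scalars.

\begin{lm}\label{SpecialLemma}
A geometric point $s$ of $\cM_\Omega$ is special if and only if, for some $\lambda\in\Sigma$, the linear form $z\mapsto\lambda(b(s)\,z\,a(s))$ on $\Omega$ is zero.
\end{lm}

\begin{proof}
Write $a=a(s)$ and $b=b(s)$. The form $\tr_V(\alpha\beta)$ is nondegenerate on the semisimple algebras $\fg$ and $F$, so $\fg=F\oplus F^\perp$. Up to scalars, the elements of $\Sigma$ are the functionals $\tr_V(\alpha\,\cdot\,)$ with $0\neq\alpha\in F^\perp$. Now
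\[ \tr_V(\alpha bza)=\tr_{N_1}(a\alpha b\,z). \]
Since $B\otimes C$ is semisimple, the trace pairing between $\Hom_{B\otimes C}(N_0,N_1)$ and $\Omega$ is perfect. So this expression vanishes for all $z$ if and only if $a\alpha b=0$. By Lemma \ref{ResidueLemma} this says that $\alpha$ preserves $\ker s_\infty$, that is, $\alpha\in A_s$. As $F\subset A_s$, we have $A_s\cap F^\perp\neq0$ exactly when $A_s\neq F$.
\end{proof}

\begin{cor}\label{Uniform}
The locus $\cM^{\ns}$ is open in $\cM$. Let $e_1,\dots,e_d$ be a basis of $\Omega$, and let $T$ be a spatial diamond mapping to $\cM_\Omega^{\ns}=\cM_\Omega\cap\cM^{\ns}$. Then there is an $m\geq1$ such that, for all $\lambda\in\Sigma$ and at every point of $T$,
\begin{equation}\label{LowerBound}
\max_i|\lambda(b(s)\,e_i\,a(s))|\geq|p^{m-1}|.
\end{equation}
\end{cor}

\begin{proof}
The expressions $\lambda(b(s)e_ia(s))$ are functions on $\cM_\Omega\times\Sigma$. Their common zero locus is closed. Its projection to $\cM_\Omega$ is the special locus, which is therefore closed because $\Sigma$ is compact. The inequalities \eqref{LowerBound}, for $m=1,2,\dots$, define an increasing open cover of the quasi-compact space $T\times\Sigma$, so one of them holds everywhere.
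\end{proof}

\begin{ex}
For the Lubin-Tate tower of height 2, suppose that $\ker s_\infty$ is spanned by $(t,1)$. Then $b(s)\,\Omega\,a(s)$ is spanned by $\left(\begin{smallmatrix}t&-t^2\\1&-t\end{smallmatrix}\right)$. Lemma \ref{SpecialLemma} says that $s$ is special exactly when $1,t,t^2$ are linearly dependent over $\Q_p$.
\end{ex}

\section{Cohomological smoothness}\label{SectionSmoothness}

Let $\ell\neq p$ be a prime. Let $T$ be a separated locally spatial diamond over $C$ which is compactifiable and locally of finite $\operatorname{dim.trg}$. It is \emph{$\ell$-cohomologically smooth} if, for every strictly totally disconnected perfectoid space $S$ over $C$, the projection $f\colon T\times S\to S$ satisfies $Rf^!\cong\omega\otimes f^*$ on $D_{\et}(S,\bF_\ell)$ for some invertible object $\omega$ \cite[Definition 23.8]{Sch}. It is \emph{cohomologically smooth} if this holds for all $\ell\neq p$.

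Besides base change and the projection formula for $Rf_!$, and the K\"unneth formula which follows from them, we use these facts from \cite{Sch}.
\begin{itemize}
\item[(S1)] Cohomological smoothness of a separated $T$ passes to open subspaces and can be checked on an open cover. Separated smooth rigid spaces are cohomologically smooth, and $R\Gamma_c(\bD,\bF_\ell)\cong\bF_\ell[-2]$ (\S\S23--24).
\item[(S2)] A spatial diamond which is compactifiable and of finite $\operatorname{dim.trg}$ over a strictly totally disconnected space has bounded $\ell$-cohomological dimension. Hence its $D_{\et}$ is the derived category of its \'etale site, and $R\Gamma$ commutes with direct sums (\S\S20--22).
\item[(S3)] If $T$ is quasi-compact and cohomologically smooth over $C$, then $H^0(T,\bF_\ell)$ is finite (\S25).
\end{itemize}

\subsection{A criterion for pro-$p$ towers}\label{SectionCriterion}

Let $\Gamma$ be a pro-$p$ group, with open normal subgroups $\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots$ of trivial intersection. It has an $\bF_\ell$-valued Haar measure of mass $1$. The space of locally constant functions $\Gamma\to\bF_\ell$ decomposes as $\bigoplus_{n\geq0}\Pi_n$. Here $\Pi_0$ consists of the constants, and for $n\geq1$, $\Pi_n$ consists of the functions on $\Gamma/\Gamma_n$ with integral zero over each coset of $\Gamma_{n-1}$. Thus $\Gamma_n$ acts trivially on $\Pi_n$, while $\Gamma_{n-1}$ has no nonzero invariants. The $\Pi_n$ are mutually orthogonal for the pairing $\int hh'$, and this pairing is perfect on each of them.

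Let $Y$ be a separated smooth rigid space over $C$, and let $\tilde Y\to Y$ be a pro-\'etale $\Gamma$-torsor. Let $\cF_n$ be the local system on $Y$ associated with $\Pi_n$; we keep this name for its pullbacks. By a \emph{test object} we mean a strictly totally disconnected $S$ over $C$ together with an \'etale map $U\to Y\times S$, where $U$ is quasi-compact and separated. We write $f_U\colon U\to S$ for the projection.

\begin{prop}\label{Criterion}
Suppose that for each test object, $Rf_{U!}\cF_n=0$ for all sufficiently large $n$. Then $\tilde Y$ is $\ell$-cohomologically smooth over $C$.
\end{prop}

\begin{proof}
The map $\tilde Y\to Y$ is an inverse limit of finite \'etale maps. It is therefore proper of $\operatorname{dim.trg}$ zero, and $\tilde Y$ satisfies the preliminary conditions in the definition. Fix $S$, and consider
\[ \tilde Y\times S\xrightarrow{q}Y\times S\xrightarrow{f}S. \]
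We have $Rq_!=Rq_*$ and $Rq_*\bF_\ell=\bigoplus_n\cF_n$. Integration gives a map $Rq_!q^*A=Rq_*\bF_\ell\otimes A\to A$, and hence a natural transformation $q^*A\to Rq^!A$. We show that it is an isomorphism whenever $A=Rf^!A_0$ with $A_0\in D_{\et}(S,\bF_\ell)$. This suffices: as $Y$ is smooth, $Rf^!\cong\omega\otimes f^*$, and we get $R(fq)^!\cong q^*\omega\otimes(fq)^*$.

By (L2), the \'etale site of $\tilde Y\times S$ has a basis of objects pulled back from quasi-compact separated $U$ which are \'etale over some $(\tilde Y/\Gamma_n)\times S$. Such a $U$ is a test object, and its pullback is open and closed in $\tilde U=U\times_Y\tilde Y$. So it is enough to compare sections over $\tilde U$, for each test object $U$. By (S2) and adjunction, the map $R\Gamma(\tilde U,q^*A)\to R\Gamma(\tilde U,Rq^!A)$ is the map
\[ \bigoplus_nR\Gamma(U,\cF_n\otimes A)\longrightarrow\prod_nR\Hom_U(\cF_n,A) \]
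induced by the pairing $\int hh'$. It is diagonal, and it is an isomorphism between the $n$th terms. These terms are
\[ R\Hom_U(\cF_n,Rf_U^!A_0)=R\Hom_S(Rf_{U!}\cF_n,A_0), \]
and by hypothesis only finitely many are nonzero.
\end{proof}

\subsection{Local systems with a linear phase}

Put $\Lambda=\overline{\bF}_\ell$, and fix a faithful character $\psi\colon\Q_p/\Z_p\to\Lambda^\times$. Since $\bD$ is torsion-free, \eqref{LogSequence} stays exact modulo $p^m$. So the map of v-sheaves $\cP^+/p^m\to\bD/p^m$ is a $\Z/p^m$-torsor. Given a function $h\colon T\to\bD$, pull this torsor back along $h\bmod p^m$. Let $\cL_m(h)$ be the rank one local system on $T$ associated with the pullback and the character $x\mapsto\psi(x/p^m)$. Addition in $\cP^+/p^m$, and the map $p^{m-1}\colon\cP^+/p\to\cP^+/p^m$, give isomorphisms
\begin{equation}\label{Additive}
\cL_m(h+h')\cong\cL_m(h)\otimes\cL_m(h'),\qquad\cL_m(p^{m-1}h)\cong\cL_1(h).
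\end{equation}

\begin{lm}\label{LinearPhase}
Let $T$ be a spatial diamond over $C$, and let $c_1,\dots,c_d\in\bD(T)$ satisfy $\max_i|c_i|\geq|p^{m-1}|$ everywhere. For the projection $\pr\colon T\times\bD^d\to T$ we have
\[ R\pr_!\,\cL_m(c_1z_1+\cdots+c_dz_d)=0. \]
\end{lm}

\begin{proof}
First let $w$ be the coordinate on $\bD$. The torsor defining $\cL_1(w)$ is $\cP^+/p\Z_p\to\bD$. The coordinate $u_1$ identifies its total space with the locus
\[ |u_1^p-1|=\prod_{j=0}^{p-1}|u_1-\zeta_p^j|\leq|\zeta_p-1|^p, \]
which is the closed disc $|u_1-1|\leq|\zeta_p-1|$. So the total space and the base both have one-dimensional compactly supported cohomology. The trivial character of $\Z/p$ accounts for all of it, and therefore $R\Gamma_c(\bD,\cL_1(w))=0$.

The lemma is local on $T$, so we may assume that $c_1v=p^{m-1}$ for some $v\in\bD(T)$. Put $\cL=\cL_m(\sum c_iz_i)$. By \eqref{Additive}, the automorphism $z_1\mapsto z_1+vw$ of $T\times\bD^d\times\bD$ pulls $\cL$ back to $\cL\otimes\cL_1(w)$. Pushing forward to $T$ and using the K\"unneth formula, we find
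\[ R\pr_!\cL\,[-2]\cong R\pr_!\cL\otimes R\Gamma_c(\bD,\cL_1(w))=0.\qedhere \]
\end{proof}

\section{Proof of the main theorem}

Fix a chart $\Omega$. We will apply Proposition \ref{Criterion} to
\[ \tilde Y=\cM_\Omega^{\ns}/Z\longrightarrow Y=\cM_\Omega^{\ns}/K, \]
with $\Gamma=K/Z$ and with $\Gamma_n$ the image of $K_n$.

Fix a test object $U\to Y\times S$, and let $\hat U=U\times_Y\cM_\Omega^{\ns}$. This is a $K$-torsor over $U$, and so a spatial diamond. We use the same letter $s$ for a point of $\hat U$ and its image in $\cM$, and we write $\bar s$ for its image in $U$.

By quasi-compactness, we may scale a basis $e_1,\dots,e_d$ of $\Omega$ so that
\begin{equation}\label{UpperBound}
b(s)\,e_i\,a(s')\in\fk\otimes\bD\qquad\text{on }\hat U\times_S\hat U.
\end{equation}
For this basis, fix $m$ so that \eqref{LowerBound} holds on $\hat U$. Let $\Delta_n\subset\Omega$ be the polydisc $\sum_ip^n\bD\,e_i$.

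\subsection{Small translations}

\begin{lm}\label{Translation}
For $n$ large there is a map $\phi\colon U\times\Delta_n\to U$ over $S$ such that
\[ \phi(u,0)=u,\qquad y(\phi(u,z))=y(u)+z,\qquad\phi(\phi(u,z),-z)=u. \]
\end{lm}

\begin{proof}
The map $(y,f_U)\colon U\to\Omega\times S$ is quasi-compact, separated and \'etale. We want to lift $(u,z)\mapsto(y(u)+z,f_U(u))$ through it. Over $\varprojlim_n(U\times\Delta_n)=U\times\{0\}$ the identity is a lift, and by (L2) it extends to a lift $\phi$ over some $U\times\Delta_n$. The two sides of the last equation are lifts of $(u,z)\mapsto(y(u),f_U(u))$ which agree on $U\times\{0\}$. By (L2) again, they agree after increasing $n$.
\end{proof}

We fix one such $\phi$, and restrict it to $U\times\Delta_n$ for all larger $n$.

\subsection{The tower over a small polydisc}

Pulling back $\hat U\to U$ along $(s,z)\mapsto\phi(\bar s,z)$ gives a $K$-torsor
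\[ \cR_n=\{(s,z,s')\in\hat U\times\Delta_n\times\hat U:\bar s'=\phi(\bar s,z)\}\longrightarrow\hat U\times\Delta_n, \]
where $K$ acts on $s'$. On $\cR_n$ we write $\delta=\delta(s,s')$. By \eqref{Residue} and \eqref{UpperBound},
\begin{equation}\label{SmallResidue}
\res\delta=b(s)\,z\,a(s')\in p^n\fk\otimes\bD.
\end{equation}
Let $\cQ_n\subset\cR_n$ be the locus where $\delta\in p^n\fk\otimes\cP^+$. Both the $\cR_n$ and the $\cQ_n$ form decreasing sequences of quasi-compact open subspaces of a spatial diamond.

For $\lambda\in\Sigma$ and $n\geq m$, define a character of $K_n$ by $\chi_\lambda(1+p^n\kappa)=\psi(\lambda(\kappa)/p^m)$.

\begin{lm}\label{Linearization}
The following hold for all sufficiently large $n$.
\begin{enumerate}
\item $\cQ_n\to\hat U\times\Delta_n$ is a $K_n$-torsor. It is thus a reduction of $\cR_n$ to $K_n$.
\item For every $\lambda\in\Sigma$, the local system on $\hat U\times\Delta_n$ associated with $\cQ_n$ and $\chi_\lambda$ is $\cL_m(h_\lambda)$, where
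\[ h_\lambda(s,z)=p^{-n}\lambda(b(s)\,z\,a(s)). \]
\end{enumerate}
\end{lm}

\begin{proof}
(1) The intersection of the $\cR_n$ consists of the points $(s,0,sg)$ with $g\in K$, and there $\delta=g-1\in\fk$. By (L1), for $n$ large we have $\delta\in\fk\otimes\cP^+$ on all of $\cR_n$. Take a section $(s,z,s')$ of $\cR_n$. By \eqref{SmallResidue} and \eqref{LogSequence}, we can write v-locally
\[ \delta=\kappa+p^n\eta,\qquad\kappa\in\fk,\quad\eta\in\fk\otimes\cP^+. \]
Put $g=1+\kappa\in K$. Then $s^{-1}s'=g+p^n\eta$, so $\delta(s,s'g^{-1})=p^n\eta g^{-1}$, and $(s,z,s'g^{-1})$ lies in $\cQ_n$. Hence $\cQ_n\to\hat U\times\Delta_n$ is surjective. Now let $(s,z,s')$ be any section of $\cQ_n$, and let $g\in K$. By \eqref{Cocycle} and $\cP^+\cap\Q_p=\Z_p$, the section $(s,z,s'g)$ lies in $\cQ_n$ if and only if $g\in K_n$. This proves (1).

(2) The intersection of the $\cQ_n$ consists of the points $(s,0,s)$. By (L1), for $n$ large we have on $\cQ_n$
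\[ b(s)\,e_i\,a(s')\equiv b(s)\,e_i\,a(s)\pmod{p^m\fk\otimes\bD}\qquad(i=1,\dots,d). \]
Take such an $n$ with $n\geq m$, and consider the map
\[ \lambda(p^{-n}\delta)\colon\cQ_n\to\cP^+/p^m. \]
By \eqref{SmallResidue} and these congruences, its residue is $h_\lambda\bmod p^m$. By \eqref{Cocycle}, the element $1+p^n\kappa\in K_n$ changes $p^{-n}\delta$ to
\[ p^{-n}\delta+\delta\kappa+\kappa\equiv p^{-n}\delta+\kappa\pmod{p^m\fk\otimes\cP^+}. \]
We thus have a map from $\cQ_n$ to the $\Z/p^m$-torsor defining $\cL_m(h_\lambda)$, which is equivariant for the homomorphism $1+p^n\kappa\mapsto\lambda(\kappa)\bmod p^m$. It identifies that torsor with the pushout of $\cQ_n$, which proves (2).
\end{proof}

\subsection{A vanishing result}

\begin{prop}\label{Vanishing}
We have $Rf_{U!}\cF_{n+m}=0$ for all sufficiently large $n$.
\end{prop}

\begin{proof}
Take $n\geq m$ as in Lemma \ref{Linearization}. It is enough to treat $\cF=\cF_{n+m}\otimes\Lambda$.

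The group $K_n$ acts on $\Pi_{n+m}\otimes\Lambda$ through $K_n/K_{n+m}\cong\fk/p^m\fk$, and hence by a sum of characters. Each character is trivial on $\fk\cap F$, because $Z$ acts trivially. Each is nontrivial on $p^{m-1}\fk$, because $K_{n+m-1}$ has no nonzero invariants. Since $\fk/(\fk\cap F)$ is a free $\Z_p$-module, each is therefore of the form $\chi_\lambda$ with $\lambda\in\Sigma$.

By Lemma \ref{Linearization}, the pullback of $\phi^*\cF$ to $\hat U\times\Delta_n$ is a direct sum of sheaves $\cL_m(h_\lambda)$. In the coordinates $z=p^n\sum z_ie_i$ on $\Delta_n\cong\bD^d$, we have
\[ h_\lambda=\sum_i\lambda(b(s)\,e_i\,a(s))\,z_i. \]
The coefficients are integral by \eqref{UpperBound} and satisfy \eqref{LowerBound}, so Lemma \ref{LinearPhase} applies. By base change along the v-cover $\hat U\to U$, we conclude that
\[ R\pr_!\,\phi^*\cF=0,\qquad\text{where }\pr\colon U\times\Delta_n\to U. \]

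Finally, $(u,z)\mapsto(\phi(u,z),-z)$ is an involution of $U\times\Delta_n$ over $S$ which exchanges $\pr$ and $\phi$. Therefore
\[ Rf_{U!}\cF\,[-2d]\cong Rf_{U!}R\pr_!\,\pr^*\cF\cong Rf_{U!}R\pr_!\,\phi^*\cF=0.\qedhere \]
\end{proof}

\subsection{Passage to a connected component}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Openness was shown in Corollary \ref{Uniform}. By Propositions \ref{Criterion} and \ref{Vanishing}, $\cM_\Omega^{\ns}/Z$ is $\ell$-cohomologically smooth for every chart $\Omega$ and every $\ell\neq p$. Hence the separated diamond $\cM^{\ns}/Z$ is cohomologically smooth. By Lemma \ref{Determinant}, so is $\cM^{\tau,\ns}=\cM^\tau\cap\cM^{\ns}$ for each $\tau\in F^\times$.

Since $F^\times$ is totally disconnected, $\cM^\circ$ lies in a single fiber $\cM^\tau$. By (S3), a quasi-compact open subspace of $\cM^{\tau,\ns}$ has finitely many connected components. So every point of $\cM^{\circ,\ns}$ has a connected open neighborhood in $\cM^{\tau,\ns}$, and this neighborhood must lie in $\cM^\circ$. Thus $\cM^{\circ,\ns}$ is open in $\cM^{\tau,\ns}$, and it is cohomologically smooth over $C$.
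\end{proof}

\end{document}
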